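# CHEEGER CONSTANTS, EIGENVALUES AND POSITIVE VIRTUAL $b_1$ WITHOUT NORMALISERS

Claude

*Autonomous unpublished manuscript*

MSC: 20F65 (primary); 05C25, 57M10, 58C40 (secondary)

## 1. Introduction

If a finite index subgroup of a group maps onto $\mathbb Z$, then the group has coset graphs that resemble long circles, and these are very poor expanders. Lackenby [12] proved a converse for finitely presented groups. He was motivated by three conjectures about finite covers of 3-manifolds, which Agol [1] has since proved in the hyperbolic case. The group-theoretic criterion, however, has remained confined to subgroups that are close to being normal. In this paper, we remove that restriction, and we find the exact thresholds for arbitrary finite index subgroups.

### Lackenby's criterion

Let $G$ be a finitely presented group, with a finite generating set $S$. Let $\{G_i\}$ be its proper finite index subgroups, and let $X_i$ be their Schreier coset graphs. Set
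$$n_i=[G:G_i],\qquad m_i=[G:N(G_i)],\qquad k_i=[N(G_i):G_i],$$
so that $n_i=m_ik_i$. For a set $A$ of vertices in a finite graph $X$, let $\partial A$ be the set of edges with exactly one endpoint in $A$. As in [12],
$$h(X)=\min_{0<|A|\le |V(X)|/2}\frac{|\partial A|}{|A|},\qquad \lambda_1(X)=\min_{f\ne0,\ \sum f=0}\frac{\|df\|_2^2}{\|f\|_2^2}.$$
We say that $G$ has *positive virtual $b_1$* if some finite index subgroup has infinite abelianisation. Theorem 1.1 of [12] states that this is equivalent to each of the following conditions:

- $h(X_i)m_i^2k_i$ has a bounded subsequence;
- $h(X_i)m_i^2k_i^{1/2}$ has zero infimum;
- $\lambda_1(X_i)m_i^4k_i^2$ has a bounded subsequence;
- $\lambda_1(X_i)m_i^4k_i$ has zero infimum.

Every connected graph on $n$ vertices has $h\ge 2/n$ and $\lambda_1\ge 1/n^2$. So none of these conditions can be satisfied by subgroups with $k_i\le m_i^2$.

### Later work

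For *normal* subgroups, Breuillard and Tointon [4] showed that it suffices for $h(X_i)n_i^\epsilon$ to be bounded, for some $\epsilon>0$, even if $G$ is only finitely generated. Closely related diameter bounds are due to Benjamini, Finucane and Tessera [2] and Zamora [18]. Breuillard and Tointon asked whether normality is needed.

### The main results

Define
$$\omega(x)=\frac{\log(x+15)}{\log\log(x+15)},\qquad \psi(x)=\frac{x}{\omega(x)}.$$
Thus, $\psi(n)$ is asymptotic to $n\log\log n/\log n$.

**Theorem 1.1.** *Let $G$ be a finitely presented group, and let $0<\epsilon\le1$. Then the following are equivalent:*

1. *$G$ has positive virtual $b_1$;*
2. *$h(X_i)\,n_i$ has a bounded subsequence;*
3. *$\lambda_1(X_i)\,\psi(n_i)^2$ has zero infimum;*
4. *$\operatorname{diam}(X_i)/\psi(n_i)$ is unbounded;*
5. *$h(X_i)\,m_i\,k_i^{\epsilon}$ has a bounded subsequence;*
6. *$\lambda_1(X_i)\,\psi(m_i)^2\,k_i^{\epsilon}$ has zero infimum.*

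*If $G=\pi_1(M)$ for a closed Riemannian manifold $M$, then each $X_i$ may be replaced by the corresponding cover $M_i$.*

Conditions (2), (3) and (4) involve no normaliser. Conditions (5) and (6) show that the powers of $m_i$ in [12] can be halved, while the power of $k_i$ is made arbitrarily small.

The thresholds in (2), (3) and (4) are optimal.

**Theorem 1.2.** *There is a finitely presented group $G$, without positive virtual $b_1$, which has two infinite sequences of self-normalising finite index subgroups with the following properties.*

1. *Along the first, $\lambda_1(X_i)\psi(n_i)^2$ is bounded above, and $\operatorname{diam}(X_i)/\psi(n_i)$ is bounded away from zero.*
2. *Along the second, for every unbounded non-decreasing computable function $f\colon\mathbb N\to\mathbb N$, we have $h(X_i)n_i\le f(n_i)$ infinitely often.*

In particular, normality cannot be dropped from the theorem of Breuillard and Tointon. We also obtain the full range of exponents in Lackenby's criterion.

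**Corollary 1.3.** *Let $\alpha$ and $\beta$ be real numbers. The condition $\inf\lambda_1(X_i)m_i^\alpha k_i^\beta=0$ is equivalent to positive virtual $b_1$, for all finitely presented groups, if and only if $\alpha\ge2$ and $0<\beta<2$. For the condition $\inf h(X_i)m_i^\alpha k_i^\beta=0$, the range is $\alpha\ge1$ and $0<\beta<1$.*

We do not settle whether $k_i^\epsilon$ can be replaced by a power of $\log k_i$. That is a question about regular covers, closely related to a conjecture of Petrunin (see [18]).

### The methods and their sources

In §2, we show that a narrow cut has very few possible sizes. As in [12], the proof builds cocycles from pieces of a cut. These pieces are Dunwoody's tracks [8], and the use of their dual tree in a regular cover is similar to an argument of Lubotzky [14]. Counting combinatorial types of cuts has a parallel in Maher's work on virtual fibres [15]. In §3, we combine this with [2] and prove Theorem 1.1.

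In §4, we turn a system of local rules into a finitely presented group. The group is modelled on topological full groups ([9], [17]), and the use of many commuting coordinates is suggested by presentations of Steinberg groups [11]. Its finite quotients are analysed using the partial Boolean algebras of Kochen and Specker [10].

In §§5–7, we supply the rules and prove Theorem 1.2. The argument with three lines in §5 resembles Cornulier's double coset criterion [6]. The counter in §6 adapts Langdon's enumeration of permutations by rotations [13]. In §7, a Turing machine is encoded in the usual way by a tiling [3].

## 2. Narrow cuts

Changing $S$ alters $h$, $\lambda_1$ and the diameter by bounded factors. So we may fix a presentation $\langle S\mid R\rangle$ of $G$ in which every relator has length three. Each coset graph $X$ is then the 1-skeleton of a finite cover of the presentation complex, and we refer to the 2-cells of this cover as the 2-cells of $X$.

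Throughout this section, $G$ does not have positive virtual $b_1$. So all these covers have $b_1=0$. The letter $C$ denotes positive constants that depend only on the presentation.

Let $A$ be a non-empty proper subset of $V(X)$. Each 2-cell has either zero or two sides in $\partial A$. In the latter case, call these two edges *partners*. A *wall* is a class of the equivalence relation on $\partial A$ generated by partnership.

The endpoints in $A$ of two partners either coincide or are joined by the third side of the 2-cell. The same holds in $A^c$. So each wall joins one component of $A$ to one component of $A^c$. Let $T(A)$ be the graph with these components as vertices and the walls as edges.

The graph $T(A)$ is a tree. Indeed, the restriction of $d1_A$ to a wall is a cocycle. If the wall lay on a cycle of $T(A)$, then some closed path would cross it exactly once, contradicting $b_1=0$.

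Call $A$ a *bond* if $A$ and $A^c$ are both connected. Two bonds, possibly in different coset graphs, have the same *type* if there is a bijection between their boundaries that preserves:

- the generator labelling each edge, and whether its initial vertex lies in the bond;
- for each edge $e$ and each position in a relator that carries its generator, the partner of $e$ in the corresponding 2-cell, and the position of that partner.

The number of types with $|\partial A|=w$ is at most $(2|S|)^w(3w)^{3|R|w}$. So the number with $|\partial A|\le w$ is at most $(2w)^{Cw}$.

**Lemma 2.1.** *Among any three bonds $A_1,A_2,A_3$ of the same type, either two have the same size, or two have complements of the same size.*

*Proof.* Let $w=|\partial A_j|$, and choose corresponding edges $e_j\in\partial A_j$. Take a finite index normal subgroup of $G$ whose coset graph $\tilde X$ covers all three graphs. Since $\tilde X$ is a Cayley graph, we may choose the covering maps $p_j$ so that a single edge $\tilde e$ maps to each $e_j$.

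Let $Z$ be the wall of $p_j^{-1}(A_j)$ containing $\tilde e$. Following partners from $\tilde e$, we see that $Z$ and its direction of crossing do not depend on $j$. Removing $Z$ divides $\tilde X$ into two components $U$ and $U'$. We name them so that the edges of $Z$ have their endpoints over $A_j$ in $U$.

Fix $j$. The covering group of $p_j$ acts on the finite tree $T(p_j^{-1}A_j)$. It is transitive on the vertices over $A_j$, and on those over $A_j^c$, because $A_j$ is a bond. The tree has a leaf. So either all the vertices over $A_j$ are leaves, or all those over $A_j^c$ are.

In the first case, $U$ is a single component of $p_j^{-1}(A_j)$. If it covers $A_j$ with degree $d$, then $|U|=d|A_j|$ and $|Z|=dw$. Hence $|A_j|=w|U|/|Z|$. In the second case, $|A_j^c|=w|U'|/|Z|$. The same case occurs for two values of $j$. $\square$

**Lemma 2.2.** *The product $h(X_i)n_i$ has no bounded subsequence.*

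*Proof.* Suppose that $h(X)n\le c$, where $n=|V(X)|$, and let $A$ realise $h(X)$. Then $|\partial A|\le c$ and $|A|\ge n/c$. The set $A$ has at most $c$ components, so one of them, $A'$, has at least $n/c^2$ vertices. Similarly, some component $B$ of the complement of $A'$ has at least $n/(2c)$ vertices. Then $B$ is a bond, with $\partial B\subset\partial A$ and $A'\subset B^c$.

A bounded subsequence would therefore give bonds with bounded boundary, both of whose sides tend to infinity in size. Three of them would have the same type and strictly increasing sizes on both sides. This contradicts Lemma 2.1. $\square$

**Lemma 2.3.** *Let $X$ be a coset graph with $n$ vertices. Every $f\colon V(X)\to\mathbb R$ satisfies*
$$\max f-\min f\le C\frac{\sqrt n}{\omega(n)}\|df\|_2 .$$
*Consequently, $\operatorname{diam}(X)\le C\psi(n)$ and $\lambda_1(X)\ge 1/(C\psi(n)^2)$.*

*Proof.* Let $f$ attain its minimum at $x$ and its maximum at $y$. For $f(x)\le t<f(y)$, let $A_t$ be the component of $\{f\le t\}$ containing $x$. Let $B_t$ be the component of $A_t^c$ containing $y$.

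The sets $B_t$ are nested bonds. Each edge of $\partial B_t$ joins a vertex with $f\le t$ to one with $f>t$. Hence $\int|\partial B_t|\,dt\le\|df\|_1$, and any one bond occurs for a set of $t$ of measure at most $\|df\|_\infty$.

By Lemma 2.1, at most two distinct $B_t$ have any given type. Treating separately the $t$ with $|\partial B_t|\le w$ and the rest, we obtain
$$f(y)-f(x)\le 2(2w)^{Cw}\|df\|_\infty+\frac{\|df\|_1}{w}$$
for every integer $w\ge1$. Take $w=\max\{1,\lfloor c\,\omega(n)\rfloor\}$, with $c$ so small that the first coefficient is $O(n^{1/4})$. Since $\|df\|_\infty\le\|df\|_2$ and $\|df\|_1\le\sqrt{|S|n}\,\|df\|_2$, the inequality follows.

Applying it to distance functions bounds the diameter. If $\sum f=0$, then $\|f\|_2^2\le n(\max f-\min f)^2$, which bounds $\lambda_1$. $\square$

## 3. The rôle of the normaliser

We use the following form of the theorem of Benjamini, Finucane and Tessera.

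**Theorem.** ([2]; see [18, Theorem 3].) *For every $\delta>0$, there is a constant $C_\delta$ with the following property. If a finite group $Q$ acts isometrically on a compact geodesic space $K$ with $b_1(K)=0$, then*
$$\operatorname{diam}(K)\le C_\delta|Q|^\delta\operatorname{diam}(K/Q).$$

In [18], this is stated for sequences with $|Q|\to\infty$. Bounded $|Q|$ is covered by the trivial bound $2|Q|$ on the ratio of the diameters.

**Proposition 3.1.** *Suppose that $G$ does not have positive virtual $b_1$. For every $\delta>0$, there is $c>0$ such that, for all $i$,*
$$h(X_i)\ge\frac{c}{m_ik_i^\delta},\qquad \lambda_1(X_i)\ge\frac{c}{\psi(m_i)^2k_i^{2\delta}}.$$

*Proof.* We drop the index $i$, and allow $C$ to depend on $\delta$. The group $Q=N(G_i)/G_i$ acts freely on $X$, and $Y=X/Q$ is a coset graph with $m$ vertices.

Let $\ell$ be a $Q$-invariant assignment of non-negative lengths to the edges of $X$. Let $g$ be the $\ell$-distance in $Y$ from a fixed vertex. We claim that
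$$\operatorname{diam}_\ell(X)\le Ck^\delta(\max g+\max\ell).\tag{3.1}$$
By continuity, we may assume that all lengths are positive. Make each 2-cell a round hemisphere on its boundary. This does not shorten distances between vertices, and the quotient complex has diameter at most $C(\max g+\max\ell)$. So the above theorem gives (3.1).

Given $f\colon V(X)\to\mathbb R$, define $F(x)=(f(qx))_{q\in Q}\in\mathbb R^Q$. For $p=1$ or $2$, give each edge $e$ the length $\ell(e)=\|F(e_+)-F(e_-)\|_p$. Then
$$\sum_{e\in E(Y)}\ell(e)^p=\|df\|_p^p,$$
and $\|F(x)-F(y)\|_p\le\operatorname{diam}_\ell(X)$ for all $x$ and $y$.

First take $p=1$ and $f=1_A$, where $A$ realises $h(X)$. The mean of $\|F(x)-F(y)\|_1$ over all pairs is $2k(|A|/n)(1-|A|/n)$, which is at least $|A|/m$. Both $\max g$ and $\max\ell$ are at most $|\partial A|$. So (3.1) gives $|A|/m\le Ck^\delta|\partial A|$.

Now take $p=2$, and let $f$ realise $\lambda_1(X)$, with $\|f\|_2=1$. The mean of $F$ is zero, and the mean of $\|F\|_2^2$ is $1/m$. So $\operatorname{diam}_\ell(X)\ge m^{-1/2}$. Since $|dg|\le\ell$, Lemma 2.3, applied to $Y$, gives
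$$\max g+\max\ell\le C\frac{\sqrt m}{\omega(m)}\sqrt{\lambda_1(X)}.$$
Substituting into (3.1) completes the proof. $\square$

*Proof of Theorem 1.1.* Suppose that (1) holds. Take a finite index subgroup that maps onto $\mathbb Z$, and consider the preimages of the subgroups $q\mathbb Z$. For these, $m_i$ is bounded, and $n_i$ and $k_i$ are comparable to $q$. The coset graphs map to $\mathbb Z/q$, with fibres of equal size and with adjacent vertices having images a bounded distance apart. Hence $h=O(1/q)$, $\lambda_1=O(1/q^2)$, and the diameter is at least a constant times $q$. (See also [12, §2].) So (2)–(6) all hold.

Suppose that (1) fails. Then (2) fails by Lemma 2.2, and (3) and (4) fail by Lemma 2.3. Proposition 3.1, with $\delta=\epsilon/2$, shows that (6) fails. It also shows that $k_i$ is bounded along any subsequence as in (5). Along that subsequence, $h(X_i)n_i$ would be bounded. So (5) fails too.

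Finally, the ratios $h(M_i)/h(X_i)$ and $\lambda_1(M_i)/\lambda_1(X_i)$ are bounded above and below by positive constants ([5], [16]). The same is clearly true of the diameters. $\square$

## 4. Finitely presented groups from local rules

We will describe labelled graphs by local rules, and build these rules into a group presentation. In a finite quotient of the group, labels that are far apart need not behave like subsets of a common set. The following language allows for this.

A *partial Boolean algebra* [10] is a set with elements $0$ and $1$, a complement operation, a symmetric relation called *compatibility*, and meets and joins of compatible pairs. Any finite pairwise compatible subset must lie in a pairwise compatible subset that is a Boolean algebra under these operations. Write $x\le y$ if $x$ and $y$ are compatible and $x\wedge y=x$. Write $x\perp y$ if $x\le y^c$. We require in addition that $\le$ be transitive and that the set be finite.

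We use the following facts without comment.

- An element compatible with each member of a pairwise compatible family is compatible with all their Boolean combinations.
- Elements below orthogonal elements are orthogonal, and hence compatible.
- An automorphism $g$ with $gx\ge x$ fixes $x$.
- The elements below a given element form a partial Boolean algebra.

A *system* consists of a finitely generated free group $\Lambda$ with a basis, a finite set of *labels*, a finite subset of $\Lambda$ containing the identity (the *window*), and finitely many *rules*. An *expression* is a Boolean combination of the symbols $gU$, where $g$ is in the window and $U$ is a label. A rule is either an identity between expressions, or a statement "$r$ is trivial below $B$", where $r\in\Lambda$ and $B$ is an expression.

A *realisation* is an action of $\Lambda$ on a partial Boolean algebra, together with an element for each label. We require that the elements $gU$, for $g$ in the window, be pairwise compatible, and that the rules hold. The second kind of rule means that $r$ fixes every element below $B$.

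A *model* is a realisation in the power set of a finite set $Y$. Its *complex* is the Schreier graph of $Y$, with a 2-cell attached along $r$ at each point of $B$, for each rule of the second kind.

A system is *rigid* if every realisation has a $\Lambda$-invariant partition of $1$ into non-zero pairwise orthogonal elements, such that:

- each member is below or orthogonal to each label, so that the members form a model;
- every component of the complex of this model is simply connected.

**Proposition 4.1.** *For any rigid system, there is a finitely presented group $\Gamma$, without positive virtual $b_1$, with the following property. Each transitive model $Y$ determines a finite index subgroup of $\Gamma$, whose coset graph maps $120$-to-one onto $Y$, sending each edge to an edge or a vertex. This subgroup is self-normalising if $Y$ has no non-trivial automorphism preserving the action and the labels.*

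The proof occupies the rest of this section.

### The group

We first arrange that the generators act as involutions. Take a new basis, consisting of $\iota$ and an element $\bar s$ for each old generator $s$, and interpret $s$ as $\iota\bar s$. Add a label $B_0$. Require that the new generators have trivial squares and send $B_0$ to $B_0^c$. Require also that the old labels lie below $B_0$, and that the old rules hold relative to $B_0$.

An old model $Y$ gives a new model $Y\times\{0,1\}$, in which $\iota(y,0)=(y,1)$ and $\bar s(y,0)=(sy,1)$. The new system is still rigid. To see this, take the partition of $B_0$ provided by the old system, together with its image under $\iota$. Collapsing the bigons and the $\iota$-edges in the new complex recovers the old one.

We now work with the new system. Let $\bar\Lambda$ be the quotient of $\Lambda$ by the squares of its generators. Let $\Sigma$ be the alternating group on $\{1,\dots,60\}$, and let $\Sigma_I$ be its subgroup supported on $I$. For $g\in\bar\Lambda$, write $g_i$ for its copy in the $i$th factor of $\bar\Lambda^{60}$, and put $\hat g=g_1\cdots g_{60}$.

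Let $\mathcal F$ be the finite Boolean algebra of expressions, modulo the identities among the rules. Take a direct product of copies of $\Sigma$, one for each atom of $\mathcal F$. For $B\in\mathcal F$, let $\phi_B$ be the diagonal map from $\Sigma$ to the factors below $B$.

Define $\Gamma$ to be generated by this product and $\bar\Lambda^{60}\rtimes\Sigma$, subject to the following relations, for all $\alpha\in\Sigma$:

1. $\phi_1(\alpha)=\alpha$;
2. $\hat g\phi_U(\alpha)\hat g^{-1}=\phi_{gU}(\alpha)$, for each label $U$ and each $g$ in the window;
3. $s_i$ commutes with $\phi_B(\alpha)$, whenever $s$ is a generator and $\alpha$ fixes $i$;
4. $r_i$ commutes with $\phi_B(\alpha)$ for all $i$, whenever "$r$ is trivial below $B$" is a rule.

This group is finitely presented, and is generated by involutions.

Given a transitive model $Y$ of the new system, $\Gamma$ acts transitively on $Y\times\{1,\dots,60\}$. Here, $g_i$ acts as $g$ on the $i$th copy of $Y$, and $\phi_B(\alpha)$ applies $\alpha$ to the second coordinate over the points of $B$. A permutation commuting with this action commutes with $\Sigma$, so it has the form $\theta\times\mathrm{id}$. Moreover, $\theta$ is then an automorphism of the model. This proves the statements about subgroups. It remains to show that $\Gamma$ does not have positive virtual $b_1$.

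### Its finite quotients

Let $Q$ be a finite quotient of $\Gamma$ with trivial centre. We use the same notation for elements of $\Gamma$ and their images. Let $Q_I$ be generated by the $g_i$, for $i\in I$, and the groups $\phi_B(\Sigma_I)$. If $I$ and $J$ are disjoint, then $Q_I$ and $Q_J$ commute. The $Q_I$ with $|I|=5$ generate $Q$.

A *splitting* is a finite family of homomorphisms $e_j\colon\Sigma\to Q$ with commuting images, such that $\prod_je_j(\alpha)=\alpha$ for all $\alpha$, and $e_j(\Sigma_I)\subset Q_I$ whenever $|I|\ge5$. We write pointwise products of commuting homomorphisms as sums.

Let $\mathcal B$ be the set of homomorphisms that occur in splittings. Call two of them *compatible* if both are sums of members of one splitting. The sums of members of a splitting form a Boolean algebra, since $\Sigma$ is simple and non-abelian. The operations do not depend on the splitting, because
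$$e^c(\alpha)=e(\alpha)^{-1}\alpha,\qquad (e\wedge f)([\alpha,\beta])=[e(\alpha),f(\beta)].$$

**Lemma 4.2.** *The set $\mathcal B$ is a partial Boolean algebra. With $g\in\Lambda$ acting as conjugation by $\hat g$, the elements $\phi_U$ give a realisation of the system.*

*Proof.* We establish three claims.

*Claim 1.* We have $e\le f$ if and only if $e(\Sigma)$ commutes with $f^c(\Sigma)$.

One direction is clear. Conversely, put $d(\alpha)=(e(\alpha)f^c(\alpha))^{-1}\alpha$. Conjugation by $\alpha$ acts on $e(\Sigma)$ as conjugation by $e(\alpha)$ does, and similarly for $f^c$. So $d(\alpha)$ centralises both images. It follows that $d$ is a homomorphism, and that $(e,d,f^c)$ is a splitting.

*Claim 2.* Suppose that $e\le f$, that $|I|=5$, and that $z\in Q_I$ centralises $f(\Sigma)$. Then $z$ centralises $e(\Sigma)$.

Indeed, $z$ centralises $e(\Sigma_{I^c})$, and the $f(\Sigma)$-conjugates of this group generate $e(\Sigma)$.

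These two claims imply that $\le$ is transitive.

*Claim 3.* If $u$, $v$ and $e$ are pairwise compatible, then $e$ is compatible with $u\wedge v$.

Let $x_1,\dots,x_4$ be the four meets of $u$ or $u^c$ with $v$ or $v^c$. Let $P=\prod_jx_j(\Sigma)$. We first show that
$$z=p\,e(\alpha)\,p^{-1}\quad\text{commutes with}\quad e^c(\beta),\tag{4.1}$$
for all $3$-cycles $\alpha$ and $\beta$, and all $p=\prod_jx_j(\sigma_j)\in P$.

Choose a 5-element set $J$ containing the support of $\alpha$. Choose a 28-element set $I$ containing $J$, each $\sigma_jJ$, and the support of $\beta$. Replacing $\sigma_j$ by an element of $\Sigma_I$ that agrees with it on $J$ does not change $z$. So we may assume that $p$ lies in $P_I=\prod_jx_j(\Sigma_I)$.

Let $\tau\in\Sigma$ be a product of 28 transpositions that exchanges $I$ with a disjoint set $I'$. The formula $\theta(p)=p\cdot\tau p\tau$ defines a homomorphism on $P_I$. For $\sigma\in\Sigma_I$, the element $\theta(u(\sigma))=u(\sigma\tau\sigma\tau)$ commutes with $e^c(\tau)$. This is because $u$ and $e$ are compatible, and $\sigma\tau\sigma\tau$ commutes with $\tau$. The same holds with $u^c$, $v$ or $v^c$ in place of $u$. These elements generate $\theta(P_I)$, so $\theta(p)$ commutes with $e^c(\tau)$.

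Now $z=\theta(p)e(\alpha)\theta(p)^{-1}$, and so $z$ commutes with $e^c(\tau)$. Since $z\in Q_I$, it also commutes with $e^c(\tau\beta\tau)\in Q_{I'}$. This proves (4.1).

Let $N$ and $N'$ be generated by the $P$-conjugates of $e(\Sigma)$ and $e^c(\Sigma)$, respectively. By (4.1), they commute. Their product $E$ contains the image of $\Sigma$ and is normalised by $P$, so it contains $P$. The subgroup $N\cap N'$ is central in $E$, and
$$E/(N\cap N')\cong E/N'\times E/N.$$
Mapping $x_1,\dots,x_4$ into each factor gives a homomorphism $\Sigma^8\to E/(N\cap N')$. This lifts to a homomorphism $\tilde\Sigma^8\to E$, where $\tilde\Sigma$ is the Schur double cover of $\Sigma$. Denote its components by $y_j$ and $y_j'$.

Lifts from a perfect group through a central extension are unique. Hence
$$y_j+y_j'=x_j,\qquad \sum_jy_j=e,\qquad\sum_jy'_j=e^c.$$
In particular, $y_j([\tilde\alpha,\tilde\beta])=[x_j(\alpha),e(\beta)]$. For $|I|\ge5$, the preimage of $\Sigma_I$ in $\tilde\Sigma$ is perfect, so $y_j$ maps it into $Q_I$. The image of the centre of $\tilde\Sigma$ therefore lies in every such $Q_I$. So it is central in $Q$, and hence trivial. The same applies to $y'_j$. Thus, the $y_j$ and $y'_j$ form a splitting, which proves Claim 3.

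We can now show, by induction, that pairwise compatible elements are sums of members of one splitting. Suppose that $(x_j)$ consists of the meets of $u_1,\dots,u_r$ and their complements, and that $e$ is compatible with each $u_i$. By Claim 3, $e$ is compatible with each $x_j$. By Claim 2, the elements $x_j\wedge e$ and $x_j\wedge e^c$ have commuting images, so they form a splitting. If $e'=\sum_j x_j\wedge e$, then $e'\le e\le e'$ by Claim 1. So $e=e'$, as required.

Finally, $\hat g$ centralises $\Sigma$ and normalises each $Q_I$, so $\Lambda$ acts on $\mathcal B$. Relations (1) and (2) give compatibility within the window, and the identities. Relation (4) and Claim 2 give the other rules, in the following stronger form:
$$\text{if $r$ is trivial below $B$, and $e\le\phi_B$, then each $r_i$ centralises $e(\Sigma)$.}\tag{4.2}$$
$\square$

**Lemma 4.3.** *The group $Q$ has no composition factor of odd prime order.*

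*Proof.* Rigidity provides a $\Lambda$-invariant splitting $Y$ that refines the labels. By simple connectivity, the stabiliser of $y\in Y$ is generated by elements $g^{-1}rg$, where $r$ is trivial below an expression containing $gy$. So, by (4.2), if $g$ fixes $y$, then each $g_i$ centralises $y(\Sigma)$.

Fix an orbit $Y_0$ and a point $y_0\in Y_0$. Call the sets $Y_0\times\{i\}$ *columns*, and call a choice of one point in each column a *section*. Conjugating $y_0$ by an element of $\bar\Lambda^{60}$ that carries the constant section $y_0$ to a given section, we obtain a homomorphism $\Sigma\to Q$. By the previous paragraph, it depends only on the section.

The image of a $3$-cycle depends only on the three points $c,c',c''$ in its columns. Denote it by $\langle c,c',c''\rangle$. Symbols within one section satisfy the relations of the corresponding $3$-cycles.

*Claim.* Symbols with disjoint triples commute, whether or not they belong to the same orbit.

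Extend the second triple to a section disjoint from the first. The group of this section is generated by symbols that share at most one column number with the first triple. If none is shared, the symbols lie in commuting groups $Q_I$ and $Q_J$. If one is shared, let $y\ne y'$ be the two entries there. Conjugating in the other columns moves the symbols into $y(\Sigma)$ and $y'(\Sigma)$, which commute. This proves the claim.

Recall Carmichael's presentation of an alternating group [7, §6.3]. It has generators $v_c=(a\,b\,c)$, for fixed $a$ and $b$, and relations $v_c^3=(v_cv_{c'})^2=1$ for $c\ne c'$.

Let $3\le|I|\le58$, and choose $a$ and $b$ in distinct columns outside $I$. The symbols $v_c=\langle a,b,c\rangle$, for $c\in Y_0\times I$, satisfy these relations. This is clear when $c$ and $c'$ lie in different columns. Otherwise, choose $d$ and $d'$ in two columns not containing $a$, $b$ or $c$. Then $\langle c',d,d'\rangle$ commutes with $v_c$ and conjugates $v_{c'}$ to $v_d$, which reduces us to the first case.

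We thus obtain a homomorphism $\operatorname{Alt}(Y_0\times I)\to Q$ that sends each $3$-cycle with distinct columns to its symbol. Such $3$-cycles generate, so these homomorphisms are consistent as $I$ varies. Each of Carmichael's relations for $\operatorname{Alt}(Y_0\times\{1,\dots,60\})$ involves at most four columns. So the homomorphisms extend to this group, and the symbols of $Y_0$ generate a quotient of it.

All the symbols, over all orbits, therefore generate a direct product $M$ of non-abelian simple groups. This contains every $\phi_B(\Sigma)$ and is normalised by $\bar\Lambda^{60}$, so it is normal. In $Q/M$, the 60 commuting copies of $\bar\Lambda$ are identified. Hence $Q/M$ is abelian and generated by involutions. $\square$

*Proof of Proposition 4.1.* Suppose that a normal subgroup $\Gamma_0$, of finite index $q$, has infinite abelianisation. Choose a prime $p\nmid2q$. The finite group $\Gamma/[\Gamma_0,\Gamma_0]\Gamma_0^p$ has a non-trivial normal abelian Sylow $p$-subgroup.

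Its quotient by its hypercentre has trivial centre. So, by Lemma 4.3, this Sylow subgroup lies in the hypercentre. By coprimality, it is central and is a direct factor. Hence $\Gamma$ maps onto $\mathbb Z/p$. This is impossible, since $\Gamma$ is generated by involutions. $\square$

## 5. Tori

Both of our systems contain the following *torus rules*. In each system, the window is a ball in $\Lambda$ containing all the words that appear. We say that "$u=u'$ below $B$" when $u^{-1}u'$ is trivial below $B$, and we omit $B$ when it is $1$.

There are generators $a,b,t$ and labels $P,P',D$. Put
$$V=P\wedge aP,\qquad H=P'\wedge bP',\qquad O=V\wedge H.$$
The rules are:

- $ab=ba$, $\ tat^{-1}=a^2$ and $tbt^{-1}=b^2$;
- $bP=P$, $\ aP'=P'$ and $abD=D$;
- $P\vee aP=P'\vee bP'=1$ and $V\wedge aV=0$;
- $V\wedge D=H\wedge D=O$;
- $t$ is trivial below $O$.

For odd $w\ge3$, the *$w$-torus* is the following model. Its points are the pairs $(x,y)$ with $0\le x,y<w$, viewed modulo $w$. The generators $a$ and $b$ are the unit translations, and $t$ doubles both coordinates. The labels $P$, $P'$ and $D$ mark the points with $x$ even, $y$ even and $x=y$, respectively. Then $V$ and $H$ are the axes, and $O$ is the origin.

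Its complex is simply connected. Indeed, the first line of rules presents $\mathbb Z[1/2]^2\rtimes\langle t\rangle$. The stabiliser of the origin is $w\mathbb Z[1/2]^2\rtimes\langle t\rangle$. This is generated by the conjugates of $t$ by $(w\mathbb Z)^2$, and the last rule makes these null-homotopic.

**Lemma 5.1.** *In any realisation of the torus rules, the $\langle a,b\rangle$-translates of $O$ generate a Boolean algebra $\mathcal A$. This is invariant under $a$, $b$ and $t$, and contains $P$, $P'$ and $D$. Its atoms form a disjoint union of $w$-tori, with distinct values of $w$.*

*Proof.* Any two of $a$, $b$ and $ab$ generate $\mathbb Z^2$. So any translate of $V$ and any translate of $H$ are obtained from $V$ and $H$ by a common translation, and hence are compatible. The same applies to the pairs $(V,D)$, $(H,D)$, $(P,H)$, $(P,D)$, $(P',V)$ and $(P',D)$.

Since $O$ is the meet of any two of $V$, $H$ and $D$, it is compatible with all translates of $V$, $H$, $D$, $P$ and $P'$. Hence it is compatible with its own translates. This gives $\mathcal A$, which is $t$-invariant because $ta^xb^yO=a^{2x}b^{2y}O$.

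Let $Z$ be the complement of the join of the translates of $O$. We show that $Z=0$. The automorphisms $a$ and $b$ have odd order, since they are conjugate to their squares. The element $H\wedge Z$ is $a$-invariant and orthogonal to $V$. So $a$ exchanges its part below $P$ with its part below $P^c$. As $a$ has odd order, $H\wedge Z=0$. But then $b$ exchanges $Z\wedge P'$ with $Z\wedge P'^c$, and so $Z=0$.

Now $V\wedge a^xb^yO=b^yO\wedge a^xb^yO$, and hence $V\in\mathcal A$. Similarly, $H,D\in\mathcal A$. Every atom is an $a$-translate of an atom below $V\le P$. So the identity $P=V\vee(aP)^c$ shows inductively that each atom is below or orthogonal to $P$. The same holds for $P'$.

Let $o\le O$ be an atom. The conditions $a^xb^yo\le V$, $\ a^xb^yo\le H$ and $a^xb^yo\le D$ depend only on $x$, $y$ and $x-y$, respectively. Any two of them imply the third, and all hold at $(0,0)$. So they say that $w$ divides $x$, $y$ and $x-y$, for a single $w$. This $w$ is odd and at least $3$.

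If $v\in(w\mathbb Z)^2$, then $t$ fixes both $o$ and $v\cdot o$. So $v\cdot o=2v\cdot o$, and $v$ fixes $o$. The orbit of $o$ is therefore the $w$-torus. Two orbits cannot have the same $w$, because distinct atoms are separated by a translate of $O$. $\square$

## 6. A counter

We now construct a model that is a tube of width $W$ and length about $W!$. Each cross-section stores a permutation in its edges.

### The algorithm

Let $W$ be odd, and let $0\le i<W$. Let $\gamma_i$ be the permutation of $\{0,\dots,W-1\}$ that fixes $0,\dots,i-1$ and permutes the rest in one cycle, going up through the even numbers and down through the odd ones. It moves each $q$ by at most two. The displacement is determined by the parity of $q$, by whether $q$ is $1$ or $W-1$, and by which of $q-2,q-1,q$ are less than $i$.

Consider a Boolean algebra $\mathcal C$, with top element $Z$, inside a partial Boolean algebra $\mathcal B$. Suppose that its atoms are arranged in lists of odd length, each numbered from $0$. Let $W$ be the least length, and let $Z_q$ be the join of the atoms numbered $q$. For $i<W$, let $\gamma_i$ act on each list as above.

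A *state* is a pair $(i,\Pi)$, where $0\le i\le W$, and $\Pi\colon\mathcal C\to\mathcal B$ is an embedding with $\Pi Z=Z$. We call $i$ the *head*. If $i<W$, the next state is
$$(i+1,\Pi\gamma_i)\ \text{ if }\ \Pi\gamma_iZ_i=Z_i,\qquad (0,\Pi\gamma_i)\ \text{ if }\ \Pi\gamma_iZ_i\perp Z_i.$$
If neither test holds, the state is *undecided*.

**Lemma 6.1.** *A run that starts with head $0$, and meets no undecided state, reaches head $W$. If there is one list, and the run starts at $(0,\mathrm{id})$, then it takes $N=1!+2!+\dots+W!$ steps.*

*Proof.* We prove the following by induction on $i$. A run from $(0,\Pi)$ reaches head $i$. When it first does so, its embedding $\Pi'$ fixes $Z_0,\dots,Z_{i-1}$. If $\Pi$ already fixes these elements, then $\Pi'=\Pi$.

This is trivial for $i=0$. Assume it for some $i<W$. Until the head passes $i$, the successive states with head $i$ are $(i,\Pi')$, $(i,\Pi'\gamma_i)$, $(i,\Pi'\gamma_i^2)$, and so on. The elements $\Pi'\gamma_i^jZ_i$ have join $Z\wedge(Z_0\vee\dots\vee Z_{i-1})^c$, so they are not all orthogonal to $Z_i$. Hence the head reaches $i+1$, with $Z_0,\dots,Z_i$ fixed.

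If $\Pi$ fixes $Z_0,\dots,Z_i$, then this happens at the least $j\ge1$ with $\gamma_i^jZ_i=Z_i$. For this $j$, the map $\gamma_i^j$ is the identity on $\mathcal C$. This completes the induction.

With one list, this $j$ is $W-i$. So the numbers of steps satisfy $t_0=0$ and $t_{i+1}=(W-i)(t_i+1)$, which gives $t_W=N$. $\square$

### The rules

Add to the torus rules generators $\rho,\gamma,\pi,r_0,r_1$ and labels $E,L,J$. The intended meanings are as follows. The generator $\rho$ orders a cross-section, $\pi$ stores its permutation, and $r_0$ and $r_1$ move along the tube. The label $E$ marks even times, $L$ marks the positions less than the head, and $J$ marks the times at which the head advances.

Put $K=(O\vee\rho L)\wedge L^c$, which will mark the head, and put
$$\mathrm{Start}=(E\wedge r_1E)\vee(E^c\wedge r_0E^c),\qquad \mathrm{End}=(E\wedge r_0E)\vee(E^c\wedge r_1E^c).$$
The new rules are as follows.

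1. We have $\rho=ab$ below $a^{-1}V$, and $\rho=a$ below its complement. Thus, $\rho$ cycles through the $W=w^2$ points of a $w$-torus, in the order given by $q=x+wy$. The parity of $q$ is determined by $P$ and $P'$.
2. We have $\gamma=\rho^j$ below $B_j$, for $|j|\le2$. Here, the $B_j$ are fixed expressions that partition $1$, with $L\le B_0$. They are chosen so that $\gamma=\gamma_i$ on a torus where $L=\{0,\dots,i-1\}$. Such expressions exist by the local description of $\gamma_i$.
3. Each $r_j$ has trivial square, commutes with $a,b,t$, and fixes $P,P',D$. It is trivial below $E\wedge r_jE$ and below $E^c\wedge r_jE^c$.
4. The labels $E$ and $J$ are fixed by $a,b,t,\rho,\gamma,\pi$.
5. The generator $\pi$ is trivial below Start, and $L\wedge\mathrm{Start}=0$.
6. We have $L\wedge\rho^{-1}O=\mathrm{End}\wedge\rho^{-1}O$ and $J\wedge\mathrm{End}=0$.
7. We have $J\wedge K=J\wedge\pi\gamma K=K\wedge\pi\gamma K$.
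8. For $(r,B)=(r_0,E\wedge\mathrm{End}^c)$ and $(r,B)=(r_1,E^c\wedge\mathrm{End}^c)$, we have $r\pi r=\pi\gamma$ below $B$, and $B\wedge rL=B\wedge J\wedge(L\vee K)$.

For odd $w\ge3$, there is a model $Y_w$ consisting of copies of the $w$-torus at times $0,\dots,N$. Each copy carries the corresponding state of the run from $(0,\mathrm{id})$. The involution $r_0$ exchanges the times $2j$ and $2j+1$, and $r_1$ exchanges $2j+1$ and $2j+2$. An end of the tube with no partner is fixed. At time $N$, the label $L$ is everything, $J$ is empty and $\gamma$ is trivial. There is also a version of $Y_w$ with the parities reversed.

The complexes of these models are simply connected. The part involving $a,b,t,r_0,r_1$ has the fundamental group of the product of a torus complex and an interval. The $\rho$-edges and $\gamma$-edges are homotopic into this part. So are the $\pi$-edges, by rules (5) and (8) and induction on time.

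**Proposition 6.2.** *This system is rigid.*

*Proof.* Consider a realisation, and let $\mathcal A$ be as in Lemma 5.1. Both $r_0$ and $r_1$ fix $\mathcal A$ pointwise. Each of $E$, $J$, Start and End is invariant under $a,b,t$ and compatible with $O$, and hence is compatible with $\mathcal A$.

Let $Z$ be a non-zero element that is invariant under $a,b,t,\pi$, compatible with $\mathcal A$, and below $E$ or $E^c$. Its non-zero meets with the atoms of $\mathcal A$ form lists, one for each torus that it meets. This defines $\mathcal C$, $W$ and $Z_q$ as above. We call $Z$ a *slice with head $i$* if, in addition, it is compatible with $L$, and
$$L\wedge Z=Z_0\vee\dots\vee Z_{i-1},\qquad i\le W.$$
Its *state* is $(i,\pi|_{\mathcal C})$.

*Claim 1.* Let $Z$ be a slice with head $i<W$. Then $Z\perp\mathrm{End}$, and $Z$ is compatible with $J$. Its state is decided if and only if $Z\le J$ or $Z\perp J$. In that case, put $r=r_0$ if $Z\le E$, and $r=r_1$ otherwise. Then $rZ$ is a slice, orthogonal to Start, and $r$ identifies its state with the next state of the run.

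By rule (6), $Z\wedge\rho^{-1}O$ is orthogonal to End. Its translates cover $Z$, so $Z\perp\mathrm{End}$. By rules (1) and (2), $\rho$ and $\gamma$ preserve $Z$, we have $K\wedge Z=Z_i$, and $\gamma$ acts on $\mathcal C$ as $\gamma_i$.

Since $Z$ is compatible with $K$ and invariant under $\pi\gamma$, it is compatible with $\pi\gamma K$. By rule (7), $Z_i$ is the join of $Z_i\wedge\pi\gamma Z_i$, which is below $J$, and a remainder orthogonal to $J$. So $Z_i$ is compatible with $J$. The translates of $Z_i$ cover $Z$, so $Z$ is compatible with $J$ too.

Rule (7) now shows that $Z\le J$ if and only if $\pi\gamma Z_i=Z_i$, and that $Z\perp J$ if and only if $\pi\gamma Z_i\perp Z_i$. Finally, rule (8) gives $\pi rz=r\pi\gamma z$ for all $z\le Z$, and determines $L\wedge rZ$. This proves the claim.

*Claim 2.* A realisation with $\mathrm{Start}=0$ has $0=1$.

We have $r_1E\le E^c$ and $r_0E^c\le E$. So $r_0r_1E\le E$, and all these inequalities are equalities. Hence $\mathrm{End}=0$. By rule (6), every slice has head less than its $W$.

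Suppose that $0\ne1$. We first find a slice. If $J=1$, then rule (8) gives
$$r_1(E\wedge L)=E^c\wedge(L\vee K),\qquad r_0(E^c\wedge L)=E\wedge(L\vee K).$$
So $r_0r_1(E\wedge L)\ge E\wedge L$. Equality must hold, which forces $K=0$. Then $L\ge O\vee\rho L$, and so $L\ge\rho^{-1}O$. This contradicts rule (6).

Hence $J\ne1$. By rules (4) and (8), whichever of $r_0(E\wedge J^c)$ and $r_1(E^c\wedge J^c)$ is non-zero is a slice with head $0$.

Now choose a slice $Z$ with as few elements below it as possible. Each of $Z\wedge J$ and $Z\wedge J^c$ is zero or a slice. So, by minimality, the state of $Z$ is decided. The next slice is an image of $Z$ under an automorphism, so it is minimal too. We obtain an infinite run with no undecided state, whose head stays below $W$. The head cannot increase forever, so it is $0$ at some point. This contradicts Lemma 6.1, and proves the claim.

Return to an arbitrary realisation. Partition Start according to the tori of $\mathcal A$ and the label $E$. By rule (5), each non-zero part is a slice with one list and state $(0,\mathrm{id})$. Throughout the resulting run, $\pi$ permutes the atoms of the current slice, so every state is decided. After $N$ steps, the head is $W$, and the slice is below End by rule (6).

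All the slices in all these runs are pairwise orthogonal. We prove this for two slices by induction on the smaller of their times. If their parities differ, they are separated by $E$. If both times are zero, they are distinct parts of Start. If just one time is zero, they are separated by Start. Otherwise, they are the images of their predecessors under the same $r_j$.

The atoms of these slices are permuted by $\Lambda$, and each is below or orthogonal to every label. They form copies of the models $Y_w$, with either parity. The complement of their join is $\Lambda$-invariant, compatible with the labels, and orthogonal to Start. Applying Claim 2 to the realisation below it, we see that it is zero. $\square$

Let $\Gamma_1$ be the group that Proposition 4.1 gives for this system. The model $Y_w$ has a unique point in $O\wedge\mathrm{Start}$. So it gives a self-normalising subgroup, of index $n=120W(N+1)$.

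Since $W!\le N\le2\,W!$, we have $\log n\sim W\log W$. Hence $\omega(n)\sim W$, and $\psi(n)$ is comparable to $N$. Time changes by at most one along each edge of the coset graph, and is uniformly distributed on $\{0,\dots,N\}$. So the diameter is at least $N$. Using time minus $N/2$ as a test function gives $\lambda_1=O(N^{-2})$. Thus,
$$\operatorname{diam}\ge c\,\psi(n),\qquad\lambda_1\le C\,\psi(n)^{-2}.\tag{6.1}$$

## 7. A bottleneck

Our second system joins two very large tori along a short segment.

Fix a Turing machine that runs forever on a one-sided tape, and enumerates a non-recursive set of positive integers $\ell_1,\ell_2,\dots$ without repetition. View it as a cellular automaton, starting from one special symbol followed by blanks. At time $y$, all cells $x>y$ are blank.

We arrange for it to report as follows. Certain symbols are *signals*, and certain symbols are *marked*. Cell $0$ holds a signal exactly at times $y_1<y_2<\cdots$, all of which are even. At time $y_i$, the marked cells are $0,\dots,\ell_i-1$, and $\ell_i\le y_i$.

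Add to the torus rules a label $E$, a generator $s$, and one label for each tape symbol. The tape labels are required to partition $1$. Let $U$ be the marked part of the top row $b^{-1}H$, and put $U'=U\wedge a^{-1}U$. The remaining rules are as follows.

1. The row $H$ carries the initial configuration. Each row other than the top one determines the next by the automaton's rule. Here, $V$ is the left end of the tape, and a blank is read beyond the last column.
2. The corner $V\wedge b^{-1}H$ carries a signal.
3. The label $E$ is fixed by $a$, $b$ and $t$.
4. The generator $s$ has trivial square, and is trivial below $U^c$. It sends $U\wedge E$ to $U\wedge E^c$, and fixes $U\wedge V$ and $U'$. We have $sa=as$ below $U'$.

For each $i$, there is a model $Y_i'$ consisting of two $(y_i+1)$-tori, one in $E$ and one in $E^c$. Each displays the computation up to time $y_i$. The involution $s$ exchanges their copies of the segment $U$, which has $\ell_i$ points. The complex consists of two simply connected complexes joined by a strip of squares. So it is simply connected.

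**Proposition 7.1.** *This system is rigid.*

*Proof.* Let $\mathcal A$ be as in Lemma 5.1. By rule (1) and induction on the row, each atom of $\mathcal A$ lies below the tape label dictated by the computation. By rule (2), each torus has $w=y_i+1$ for some $i$.

Let $z$ be the atom at the left end of the top row of this torus, and put $\ell=\ell_i$. Since the $\ell_i$ are distinct,
$$z=V\wedge U\wedge a^{-1}U\wedge\dots\wedge a^{-(\ell-1)}U\wedge a^{-\ell}U^c.$$
By rule (4), $s(a^xz)=a^x(sz)$ for $0\le x<\ell$. Also, $s$ fixes $U$, $U'$ and $U\wedge V$. It follows that $sz$ lies below every term of this meet. Hence $sz=z$.

So $s$ fixes each atom of $\mathcal A$ below $U$, and exchanges its parts in $E$ and $E^c$. The meets of the atoms of $\mathcal A$ with $E$ and $E^c$ therefore form an invariant partition, whose orbits are models $Y'_i$. $\square$

*Proof of Theorem 1.2.* Let $\Gamma_2$ be the group that Proposition 4.1 gives for this system, and let $G=\Gamma_1\times\Gamma_2$. This is finitely presented. Every finite index subgroup contains a product of finite index subgroups of the factors, so $G$ does not have positive virtual $b_1$. Taking preimages in $G$ preserves self-normalisation, and only adds loops to coset graphs. So (6.1) proves part (1).

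The model $Y'_i$ has a unique point in $O\wedge E$. So it gives a self-normalising subgroup, of index $n_i=240(y_i+1)^2$. The vertices over $E$ form half of the coset graph, and have $O(\ell_i)$ boundary edges. Hence $h(X_i)n_i\le C\ell_i$, for some integer $C$.

Let $f$ be as in part (2), and suppose that $f(n_i)<C\ell_i$ for all large $i$. Then
$$y_i\le n_i<\min\{x:f(x)\ge C\ell_i\}$$
for all large $i$. The right-hand side is a computable function of $\ell_i$. So, with finitely many exceptions, we could decide whether an integer is ever enumerated, by running the machine for a computable time. This contradicts the choice of the set. Hence $h(X_i)n_i\le f(n_i)$ infinitely often. $\square$

*Proof of Corollary 1.3.* Within the stated ranges, the cyclic covers used in the proof of Theorem 1.1 give one implication. Conditions (5) and (6) of that theorem give the other.

The group $\mathbb Z$ rules out $\beta\ge2$ for $\lambda_1$, and $\beta\ge1$ for $h$. The first sequence in Theorem 1.2 has $k_i=1$ and $\lambda_1=O(m_i^{-2+o(1)})$. By Cheeger's inequality $h\le\sqrt{4|S|\lambda_1}$, it also has $h=O(m_i^{-1+o(1)})$. This rules out $\alpha<2$ and $\alpha<1$, respectively.

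Finally, the normal cores of these subgroups have $m_i=1$. Their values of $\lambda_1$ and $h$ tend to zero, since neither quantity increases on passing to a cover. This rules out $\beta\le0$. $\square$
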